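\documentclass[leqno,10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[totalheight=22 true cm,totalwidth=14 true cm]{geometry}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}
\def\HH{{\mathbb H}}\def\PP{{\mathbb P}}
\def\bK{{\mathbf K}}\def\e{{\mathbf e}}
\def\cB{{\mathcal B}}\def\cE{{\mathcal E}}\def\cF{{\mathcal F}}
\def\cM{{\mathcal M}}\def\cO{{\mathcal O}}\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}\def\cW{{\mathcal W}}
\def\la{\lambda}\def\La{\Lambda}\def\eps{\varepsilon}
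\def\ord{\operatorname{ord}}\def\rk{\operatorname{rk}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

\title{Analytic classification of $q$-difference equations\\ with real multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The following part of Stark's conjectures was settled in 2026 by D.~Radchenko and C.~Wheeler:

\begin{thmintro}[{\cite[Thm.~1]{RW}}]\label{thm:RW}
The Stark--Shintani ray class invariants of a real quadratic field are algebraic numbers.
\end{thmintro}

These invariants come from special values of Faddeev's modular quantum dilogarithm. That function expresses a symmetry of one $q$-difference equation with $|q|=1$, and the symmetry makes sense for any linear system.

Let $\omega$ be a real quadratic irrational, $L=\Z+\Z\omega$, $\e(z)=\exp(2i\pi z)$ and $q=\e(\omega)$. Fix a unit $\eps>1$ of norm $1$ such that $\eps L=L$. Let $\cM$ be the field of meromorphic functions on $\C^\ast$, and consider a system
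$$
Y(qx)=A(x)Y(x),\qquad A\in Gl_n(\cM).
$$
Its iterates are $A_m(x)=A(q^{m-1}x)\cdots A(x)$ and $A_{-m}(x)=A_m(q^{-m}x)^{-1}$. The formula
$$
C_{k+m\omega}(z)=A_m(\e(z))
$$
defines a cocycle for the action of $L$ on $\C$, that is, a meromorphic vector bundle on the noncommutative elliptic curve $\C/L=\C^\ast/q^\Z$. The unit $\eps$ is an automorphism of this curve. We say that $A$ has \emph{real multiplication by $\eps$} if the bundle is isomorphic to its pull-back. Explicitly, there must be an invertible matrix $\Phi$, meromorphic on $\C$, such that
\begin{equation}\tag{RM}\label{RM}
\Phi(z+\la)\,C_\la(z)=C_{\eps\la}(\eps z)\,\Phi(z)\qquad\text{for all }\la\in L .
\end{equation}
For $A=(1-x)^{-1}$, the function $\Phi$ is the quantum dilogarithm of Theorem \ref{thm:RW}.

Y.~Manin \cite{Manin} proposed that such curves should do for real quadratic fields what complex multiplication does for imaginary ones. Y.~Soibelman and V.~Vologodsky \cite{SV} introduced the category $\cB_q$ of holomorphic vector bundles on $\C/L$ and asked for a description of its simple objects. As a step in this program, L.~Di Vizio \cite{DV} classified the systems that are meromorphic at $0$ and satisfy a diophantine condition. More recently, S.~Garoufalidis, Radchenko and Wheeler \cite{GRW} found that, in examples of higher rank, $\eps$ behaves like a Frobenius automorphism over a finite field.

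$$\ast\ast\ast$$

We prove, in every rank, the counterparts for real multiplication of two basic theorems on curves over finite fields: the local monodromy theorem and Deligne's finiteness theorem. We also prove that real multiplication forces a system to be rational.

Call a system over $\bK=\C(\{x\})$ \emph{quasi-unipotent} if, for some $r\geq1$, the matrix $A_r(x^r)$ is equivalent over $\bK$ to a block diagonal matrix $\bigoplus_\mu x^\mu U_\mu$, with $\mu\in\Z$ and $U_\mu$ constant and unipotent.

\begin{thmintro}\label{thm:A}
Let $A$ be holomorphic and invertible on $0<|x|<1$, with an arbitrary singularity at $0$. Suppose that \eqref{RM} has a holomorphic invertible solution on the upper half-plane. Then, on a punctured neighbourhood of $0$, the system $A$ is holomorphically equivalent to a quasi-unipotent system.
\end{thmintro}

There is no hypothesis on the growth of $A$ or on its exponents. Both the meromorphic structure at $0$ and the diophantine condition of \cite{DV} are consequences of \eqref{RM}.

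\begin{thmintro}\label{thm:B}
Every system over $\cM$ with real multiplication is equivalent to a system $A\in Gl_n(\C(x))$ which is quasi-unipotent at $0$ and $\infty$, and such that the poles of $A^{\pm1}$ in $\C^\ast$ are of the form $\e(u)$ with $u\in\Q(\omega)$. This rational model is unique up to equivalence over $\C(x)$.
\end{thmintro}

The \emph{conductor} of such a system counts its singularities and its slopes (Definition \ref{defn:cond}). For a rational matrix it is bounded in terms of $n$ and of the degrees of the entries. Our main result is:

\begin{thmintro}\label{thm:C}
Fix $\eps$, $n$ and $d$. Up to equivalence, only finitely many irreducible systems over $\cM$ of rank $n$ and conductor at most $d$ have real multiplication by $\eps$.
\end{thmintro}

In particular, irreducible systems with real multiplication form a countable set of equivalence classes, although quasi-unipotent systems move in families of arbitrarily large dimension.

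For Theorem \ref{thm:A} we regard $(A,\Phi)$ as a bundle on a compact three-manifold. This gives a metric of bounded curvature, and the sections of moderate growth give the meromorphic structure (\S\ref{sec:local}). For Theorem \ref{thm:C} we show that the systems in question lie in a family with a \emph{compact} analytic base, and that such a family has only finitely many composition factors (\S\ref{sec:finite}).

Two things are not proved here. We do not extend Theorem \ref{thm:RW} to higher rank, and we answer the question of \cite{SV} only for the bundles with real multiplication. The comparison with earlier work is continued in \S\ref{sec:comparison}.

\section{A small divisor problem}

\begin{notation}
We write $x=\e(z)$, $y=\Im z$ and $\HH=\{y>0\}$. The ring of germs of holomorphic functions on punctured discs centred at $0$ is denoted by $\cR$. A \emph{morphism} from $A$ to $B$ is a matrix $F$ such that $F(qx)A(x)=B(x)F(x)$, and an \emph{equivalence} is an invertible morphism. We identify a system with the $q$-difference module it defines. A \emph{normal form} is a matrix
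$$
J(x)=\textstyle\bigoplus_\mu x^\mu U_\mu ,
$$
where the $\mu$ are distinct \emph{even} integers and the $U_\mu$ are constant unipotent matrices. The letter $c$ denotes positive constants, which may change from line to line.
\end{notation}

Since $\omega$ is a Brjuno number, we have $|(1-q)\cdots(1-q^m)|\geq c^m$ (see \cite[\S1.1]{DV}). We need the convergence argument of \cite[\S2.3]{DV} with parameters.

\begin{lemma}\label{lem:conv}
Let $Z$ be a reduced complex space and let $A(b,x)$ be holomorphic near $(b_0,0)\in Z\times\C$. Suppose that $U(b)=A(b,0)$ is unipotent for all $b$. Then there is a matrix $P(b,x)$, holomorphic near $(b_0,0)$, such that $P(b,0)=I$ and $A(b,x)P(b,x)=P(b,qx)U(b)$.
\end{lemma}

\begin{proof}
Write $A=\sum A^{(j)}x^j$ and $P=\sum P_mx^m$. The equation becomes
$$
q^mP_mU-UP_m=\textstyle\sum_{j=1}^mA^{(j)}P_{m-j}.
$$
Put $\delta_m=|q^m-1|/2\leq1$. The operator $X\mapsto X-UXU^{-1}$ is nilpotent of order less than $2n$. Hence $X\mapsto q^mXU-UX$ has an inverse, holomorphic in $b$, of norm at most $c\delta_m^{-2n}$. The numbers $p_m=(\delta_1\cdots\delta_m)^{2n}\|P_m\|$ then satisfy $p_m\leq\sum_{j\geq1}c^jp_{m-j}$, so they grow at most geometrically. The same is true of $(\delta_1\cdots\delta_m)^{-1}$. All these bounds are locally uniform in $b$.
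\end{proof}

\begin{lemma}\label{lem:morph}
Let $U,U'$ be constant matrices whose eigenvalues have modulus $1$, and let $F$ be a morphism over $\cR$ from $x^\mu U$ to $x^\nu U'$. If $\mu\neq\nu$, then $F=0$. If $\mu=\nu$, then $F$ is a Laurent polynomial.
\end{lemma}

\begin{proof}
Let $\|F\|_\rho$ be the maximum of $\|F\|$ on a small circle $|x|=\rho<1$. Iterating the equation gives $\|F\|_\rho\leq c|m|^c\rho^{(\nu-\mu)m}\|F\|_\rho$ for all $m\neq0$, which proves the first assertion. If $\mu=\nu$, the coefficient of $x^j$ in $F$ vanishes unless $q^j$ is the quotient of an eigenvalue of $U'$ by an eigenvalue of $U$.
\end{proof}

\section{Slopes of a system with real multiplication}

\subsection{Generalities}

Let $\la\mapsto\la'$ be the conjugation of $\Q(\omega)$, so that $\eps'=\eps^{-1}$, and put $\kappa=1/(\omega-\omega')$. For $\la=k+m\omega$ we write $m(\la)=m=\kappa(\la-\la')$. Then
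\begin{equation}\label{eq:m}
m(\eps\la)=\eps^{-1}m(\la)+\kappa(\eps-\eps^{-1})\la .
\end{equation}
We shall often let $m(\la)\to\pm\infty$ while $\la$ stays bounded. In that case $m(\eps\la)=\eps^{-1}m(\la)+O(1)$.

Let $\Gamma$ be the group of maps $z\mapsto\eps^jz+\la$. A solution $\Phi$ of \eqref{RM} extends the cocycle $C$ from $L$ to $\Gamma$. Real multiplication is preserved by equivalences, duals and tensor products. It is also preserved by the pull-back
$$
A^{[r]}(x)=A_r(x^r),
$$
whose cocycle is $C_{r\la}(rz)$. Note that $(x^\mu U)^{[r]}$ is equivalent to $x^{r^2\mu}U^r$, by a power of $x$.

\begin{exa}\label{exa:gauss}
Let $A=x^2$ and $g(z)=\e(\kappa z^2-z)$. Then
$$
C_\la(z)=\frac{g(z+\la)}{g(z)}\,\e\big(-\kappa(2\la'z+\la\la')\big).
$$
The last factor is invariant under $(\la,z)\mapsto(\eps\la,\eps z)$. Hence $\phi(z)=g(\eps z)/g(z)$ satisfies \eqref{RM}.
\end{exa}

\subsection{Lyapunov exponents}

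Let $A$ be holomorphic and invertible near the circle $|x|=\rho$. Its Lyapunov exponents $\ell_1(\rho)\geq\dots\geq\ell_n(\rho)$ are given by
$$
\ell_1(\rho)+\dots+\ell_k(\rho)=\lim_{m\to+\infty}\frac1m\max_{|x|=\rho}\log\|{\textstyle\bigwedge^k}A_m(x)\| .
$$
This agrees with the usual definition by unique ergodicity \cite{Furman}. The sum is a convex function of $\log\rho$, by the three circles theorem.

The system is \emph{$k$-dominated} on the circle if there is a continuous invariant splitting $E^u\oplus E^s$, with $\rk E^u=k$, such that for some $m>0$ the matrix $A_m(x)$ stretches every unit vector of $E^u_x$ more than every unit vector of $E^s_x$. Such a splitting is unique and persists under perturbation. It depends holomorphically on $x$ and on holomorphic parameters, being the limit of a contracting iteration. We use two results of Avila, Jitomirskaya and Sadel.

\begin{thm}[{\cite[\S1]{AJS}}]\label{thm:AJS}
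(1) The exponents $\ell_k(\rho)$ depend continuously on $A$, for the topology of uniform convergence on a neighbourhood of the circle.

(2) If $\ell_k(\rho)>\ell_{k+1}(\rho)$ and $\ell_1+\dots+\ell_k$ is an affine function of $\log\rho$ near $\rho$, then $A$ is $k$-dominated on $|x|=\rho$.
\end{thm}

\subsection{Decomposition by slopes}

\begin{prop}\label{prop:slopes}
Let $A$ be as in Theorem \ref{thm:A}. There are numbers $\mu_1,\dots,\mu_n$, called the \emph{slopes at $0$}, such that the Lyapunov exponents on every circle $|x|=\rho<1$ are the $\mu_i\log\rho$. The trivial bundle on $0<|x|<1$ is a direct sum of holomorphic subbundles $V^\mu$, stable under $A$ and $\Phi$, such that $\mu\log\rho$ is the only exponent of $V^\mu$. Moreover $\mu\rk V^\mu\in\Z$.
\end{prop}

\begin{proof}
Let $f(y)$ be the value of $\ell_1+\dots+\ell_k$ at $\rho=e^{-2\pi y}$. Apply \eqref{RM} with $0\leq\Re z\leq1$, with $\la$ bounded and with $m(\la)\to+\infty$. The factors $\Phi$ and their inverses stay bounded, so \eqref{eq:m} gives $f(\eps y)=\eps f(y)$. Thus $f(0^+)=0$, and $f(y)/y$ is non-decreasing by convexity. It is also invariant under $y\mapsto\eps y$, so it is constant.

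By Theorem \ref{thm:AJS}(2), the system is dominated at each gap between the exponents, on every circle. This gives the bundles $V^\mu$. A nonzero vector $w$ at $z$ lies in $V^\mu$ if and only if
$$
\log|C_\la(z)w|=-2\pi\mu\,y\,m(\la)+o(m(\la))
$$
both for $m(\la)\to+\infty$ and for $m(\la)\to-\infty$. By \eqref{RM} and \eqref{eq:m}, this condition is preserved by $\Phi$.

Finally, $V^\mu$ is trivial on the punctured disc. By Jensen's formula, $\mu\rk V^\mu$ is the winding number of $\det(A|V^\mu)$.
\end{proof}

The change of variable $z\mapsto-z$ gives the same statement on $|x|>1$, and defines the \emph{slopes at $\infty$}. The slopes of $A^{[r]}$ are the $r^2\mu_i$.

For a normal form, real multiplication can be written down explicitly.

\begin{lemma}\label{lem:WD}
Let $J=\bigoplus x^\mu\exp(N_\mu)$ be a normal form, with $N_\mu$ nilpotent. Let $F$ be a holomorphic solution of \eqref{RM} for $J$, on a half-plane $\pm y>y_0\geq0$. Then
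$$
F(z)=\textstyle\bigoplus_\mu\phi(z)^{\mu/2}\exp(\kappa\eps zN_\mu)\,\Psi_\mu\exp(-\kappa zN_\mu),
$$
where the $\Psi_\mu$ are constant and $\Psi_\mu N_\mu=\eps^{-1}N_\mu\Psi_\mu$.
\end{lemma}

\begin{proof}
For bounded $\la$, the block of $F$ from slope $\mu$ to slope $\nu$ satisfies
$$
\|F_{\nu\mu}(z)\|\leq\exp\big(2\pi y(\nu-\mu)m(\la)+o(m(\la))\big)\,\|F_{\nu\mu}(z+\la)\| .
$$
So it vanishes if $\nu\neq\mu$. Define $\Psi_\mu(z)$ by the formula of the statement. Then \eqref{RM} reads
$$
\Psi_\mu(z+\la)=\exp(-\kappa\eps^{-1}\la'N_\mu)\,\Psi_\mu(z)\exp(\kappa\la'N_\mu).
$$
The right side is a polynomial in $\la'$. It stays bounded when $\la$ is bounded and $\la'\to\infty$, so it is constant in $\la'$. This gives the commutation relation. It also shows that $\Psi_\mu$ is $L$-periodic, hence constant.
\end{proof}

\section{Local analytic classification}\label{sec:local}

We prove Theorem \ref{thm:A} in the following more precise form.

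\begin{thm}\label{thm:local}
There is an integer $r\geq1$, depending only on $n$ and $\eps$, with the following property. If $A$ is as in Theorem \ref{thm:A}, then $A^{[r]}$ is equivalent over $\cR$ to a normal form, and $A$ is equivalent over $\cR$ to a quasi-unipotent system.
\end{thm}

\emph{Until \S\ref{subsec:endlocal} we suppose that all the slopes of $A$ are zero.} Let $V$ be the trivial bundle of rank $n$ on $\HH$, with its action of $\Gamma$. For a holomorphic section $s$ on a half-plane $y>y_0$ we set
$$
(T_\la s)(z)=C_\la(z)^{-1}s(z+\la),\qquad (Ss)(z)=\Phi(z)^{-1}s(\eps z).
$$
Then $T_\la S=ST_{\eps\la}$. A section is \emph{periodic} if $T_1s=s$.

\subsection{An invariant metric}

The group $\Gamma$ acts on $\HH\times\R$ by $(z,t)\mapsto(\eps^jz+\la,\ \eps^{-j}t+\la')$. This action is free, proper and cocompact, because $\{(\la,\la')\}$ is a lattice in $\R^2$. So the pull-back of $V$ to $\HH\times\R$ has a smooth invariant hermitian metric. We regard it as a family $(h_t)_{t\in\R}$ of metrics on $V$.

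The group $\Gamma$ preserves the Poincar\'e metric of $\HH$. By compactness, the curvature of $h_t$ is therefore bounded by a constant multiple of the Poincar\'e form, uniformly in $t$.

\begin{lemma}\label{lem:poly}
For all $t,t'\in\R$ and $w\in V_z$ we have $|w|_{h_{t'}}\leq c\,(1+y|t-t'|)^c\,|w|_{h_t}$.
\end{lemma}

\begin{proof}
Let $u(z,t,t')$ be the logarithm of the Hilbert--Schmidt norm of the identity map $(V_z,h_t)\to(V_z,h_{t'})$. Both $u$ and $y|t-t'|$ are $\Gamma$-invariant. Hence
$$
\psi(\tau)=\sup\{u(z,t,t'):\ y|t-t'|\leq\tau\}
$$
is finite, and to compute it we may take $(z,t)$ in a fixed compact set. For such a point, choose a bounded $\la\in L$ such that $t'+\la'$ is bounded. Then $|m(\la)|\leq c(1+\tau)$ and $u=\log\|C_\la(z)\|+O(1)$. Since all the Lyapunov exponents vanish, $\psi(\tau)=o(\tau)$.

Now fix $t\neq t'$. The identity is a holomorphic section of a hermitian bundle of bounded curvature, so $\Delta u\geq-c/y^2$. Therefore $u-c\log y$ is subharmonic, and it is bounded above on horizontal strips. By the three lines theorem, its supremum on $\{\Im z=y\}$ is a convex function of $y$. This function is $o(y)$ at infinity, so it is non-increasing. Comparing with its value at $y=1/|t-t'|$, we get $u\leq\psi(1)+c\log(y|t-t'|)$ whenever $y|t-t'|\geq1$.
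\end{proof}

From now on $|\cdot|$ denotes the metric $h_0$. The invariance of the family $(h_t)$ and the lemma give
\begin{equation}\label{eq:T}
|Ss(z)|=|s(\eps z)|,\qquad
\frac{|T_\la s(z)|}{|s(z+\la)|}\ \text{ and its inverse are }\ \leq c\,(1+y|\la'|)^c .
\end{equation}

\begin{defn}
For a section $s$, or a scalar function, let $v(s)$ be the supremum of the real numbers $a$ such that, for some $c$,
$$
|s(z)|\leq c\,(1+|z|)^c\,e^{-2\pi ay}\qquad\text{for }y\geq c .
$$
\end{defn}

The function $v$ is ultrametric. For $\beta\in\R$ and $\la\in L$, we have by \eqref{eq:T}
\begin{equation}\label{eq:v}
v(\e(\beta z)s)=v(s)+\beta,\qquad v(T_\la s)=v(s),\qquad v(Ss)=\eps\,v(s).
\end{equation}
A periodic function $f$ satisfies $v(f)>-\infty$ if and only if $f\in\bK$, and then $v(f)=\ord_xf$.

\subsection{The meromorphic structure}

\begin{prop}\label{prop:frame}
On some half-plane $y>y_0$, the bundle $V$ has a periodic frame $s_1,\dots,s_n$ with the following properties.
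\begin{enumerate}
\item For all holomorphic $f_1,\dots,f_n$, the numbers $v(\sum f_js_j)$ and $\min_jv(f_j)$ differ by at most a constant $c$.
\item In this frame the system is given by a matrix $B\in Gl_n(\C\{x\})$, and the eigenvalues of $B(0)$ have modulus $1$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $w=(z-i)/(z+i)$. For $K$ large, the curvature of $h_0\cdot(1-|w|^2)^K$ is bounded below by the Poincar\'e form. Apply H\"ormander's $L^2$ estimate for vector bundles \cite[Ch.~VIII, \S6]{Demailly}, with the additional weight $|w|^{-2}$. It gives a holomorphic section $s$ on $\HH$, with any prescribed value at $z=i$, such that $|s|^2(1-|w|^2)^K$ is integrable on the $w$-disc. For $K$ large, $|s|^2(1-|w|^2)^{-K}$ is subharmonic, so the mean value inequality gives $|s|\leq c(1-|w|^2)^{-c}$. In particular $|s(z)|\leq c(1+|z|)^c$ for $y\geq1/2$.

For a large integer $K'$, set
$$
\varphi(z)=\Big(\frac{1-\e(z-i)}{z-i}\Big)^{K'},\qquad \tilde s=\sum_{k\in\Z}T_k(\varphi s).
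$$
By \eqref{eq:T}, the series converges for $y>1/2$, and its sum is bounded for $0\leq\Re z\leq1$. So $\tilde s$ is periodic and $v(\tilde s)\geq0$. Since $\varphi(i+k)=0$ for $k\neq0$, the value $\tilde s(i)=\varphi(i)s(i)$ is arbitrary.

We obtain in this way periodic sections $s_1,\dots,s_n$ of $V$, and $s_1^\ast,\dots,s_n^\ast$ of its dual, which have $v\geq0$ and are bases at $z=i$. The matrix $(\langle s_j^\ast,s_k\rangle)$ is periodic and bounded, so it is holomorphic at $x=0$. Its determinant is not identically zero, so its inverse is meromorphic at $0$. Hence the $s_j$ form a frame for $y$ large, and (1) holds.

By (1), the germs of periodic sections with $v\geq0$ form a $\C\{x\}$-lattice in $\bigoplus\bK s_j$. By \eqref{eq:v}, this lattice is stable under $T_\omega^{\pm1}$. Replace the $s_j$ by a basis of it. Then (1) still holds and $B\in Gl_n(\C\{x\})$. Finally, the maximum principle gives $\|B(0)^m\|\leq\max_{|x|=\rho}\|B_m(x)\|=e^{o(|m|)}$ as $m\to\pm\infty$.
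\end{proof}

\subsection{The exponents}

In this frame $T_\omega$ acts on coordinates by $f(x)\mapsto B(x)^{-1}f(qx)$. Let $\Theta\subset\R/L$ be the set of classes of those $\theta$ for which $\e(\theta)$ is an eigenvalue of $B(0)^{-1}$. It has at most $n$ elements.

\begin{prop}\label{prop:exponents}
The set $\Theta$ is stable under multiplication by $\eps^{-1}$.
\end{prop}

The operator $S$ does not preserve periodic sections. So we need a description of $\Theta$ in which $1$ and $\omega$ play the same role. It rests on the following classical summation formula.

\begin{lemma}\label{lem:sum}
Let $f$ be holomorphic on a half-plane $y>y_0$, and put $g(z)=f(z+1)-f(z)$. If $v(g)>j$ for an integer $j$, then there is a periodic function $\tilde f$ with $v(f-\tilde f)\geq j$.
\end{lemma}

\begin{proof}
Multiplying by $\e(-jz)$, we may suppose that $j=0$. For $y_1$ large and $0<\Re z<1$, put
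$$
u(z)=\int_{iy_1}^{i\infty}\frac{g(w)\,dw}{1-\e(z-w)} .
$$
Moving the path continues $u$ to $y>y_1$, and the residue at $w=z$ gives $u(z+1)-u(z)=g(z)$. The kernel is bounded when $w$ stays away from $z+\Z$. Hence $u$ is bounded for $0\leq\Re z\leq1$ and $y\geq y_1+1$. The difference equation then gives $v(u)\geq0$. Take $\tilde f=f-u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exponents}]
Every unitary character of $L$ can be written $\chi(\la)=\e(\beta\la+\theta m(\la))$, with $\beta,\theta\in\R$. The class $\theta(\chi)$ of $\theta$ in $\R/L$ is well defined. By \eqref{eq:m}, the character $\la\mapsto\chi(\eps\la)$ has class $\eps^{-1}\theta(\chi)$.

Let $X$ be the set of unitary characters $\chi$ with the following property: for every $R$ there is a section $s$ such that
\begin{equation}\label{eq:approx}
v(s)=0\qquad\text{and}\qquad v(T_\la s-\chi(\la)s)\geq R\quad\text{for all }\la\in L .
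\end{equation}
Since the $T_\la$ preserve $v$, it suffices to check this for $\la=1$ and $\la=\omega$. If $s$ satisfies \eqref{eq:approx} for $\chi$, then $Ss$ satisfies it for $\chi(\eps\,\cdot)$, provided that $R\geq0$. It is therefore enough to prove that $\theta(X)=\Theta$.

Take a class in $\Theta$. Represent it by $\theta$ such that $\e(\theta)$ is an eigenvalue of $B(0)^{-1}$ and $q^{-j}\e(\theta)$ is not, for any $j\geq1$. Then $B(x)^{-1}f(qx)=\e(\theta)f(x)$ has a formal solution $f\in\C[[x]]^n$ with $f(0)\neq0$. By Proposition \ref{prop:frame}(1), its truncations of high order define periodic sections which all have the same finite valuation $a$. Their products with $\e(-az)$ satisfy \eqref{eq:approx}, with $\beta=-a$. So $\Theta\subset\theta(X)$.

Conversely, let $\chi\in X$, let $s$ satisfy \eqref{eq:approx}, and let $f$ be the coordinate vector of $\e(-\beta z)s$. Below, $c$ does not depend on $R$. We have $|v(f)|\leq c$ and $v(f(z+1)-f(z))\geq R-c$. Lemma \ref{lem:sum} gives $\tilde f\in\bK^n$ with $v(f-\tilde f)\geq R-c$. Hence, for $R$ large,
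$$
\ord_x\tilde f\leq c,\qquad \ord_x\big(B(x)^{-1}\tilde f(qx)-\e(\theta)\tilde f(x)\big)\geq R-c .
$$
Put $j=\ord_x\tilde f$. For $R$ large, the leading coefficient of $\tilde f$ is an eigenvector of $q^jB(0)^{-1}$ with eigenvalue $\e(\theta)$. So $\theta(\chi)\in\Theta$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:local}}\label{subsec:endlocal}

Multiplication by $\eps^{-1}$ is injective on $\R/L$, so it permutes $\Theta$. Each $\theta\in\Theta$ is therefore killed by $\eps^k-1$ for some $k\leq n$, and hence by
$$
r_1=\textstyle\prod_{k\leq n}[L:(\eps^k-1)L].
$$
Thus the eigenvalues of $B^{[r_1]}(0)=B(0)^{r_1}$ lie in $q^\Z$. Multiplying the basis vectors of a generalized eigenspace by $x^{\pm1}$ multiplies that eigenvalue by $q^{\pm1}$, and keeps the matrix in $Gl_n(\C\{x\})$. After finitely many such steps the value at $0$ is unipotent. By Lemma \ref{lem:conv}, $B^{[r_1]}$ is then equivalent to a constant unipotent matrix.

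Now let the slopes be arbitrary. Those of $A^{[r_0]}$, with $r_0=2\,n!$, are even integers. Decompose $A^{[r_0]}$ by Proposition \ref{prop:slopes} and multiply the summand of slope $\mu$ by $x^{-\mu}$. By Example \ref{exa:gauss} this preserves real multiplication, so the previous case applies. For $r=r_0r_1$ we obtain a normal form $J$ and a matrix $P\in Gl_n(\cR)$ such that
$$
A^{[r]}(x)P(x)=P(qx)J(x).
$$

It remains to descend to $A$. Put $\zeta_1=\e(1/r)$ and $\zeta_2=\e(\omega/r)$. Consider the commuting operators
$$
\tau_1f(x)=f(\zeta_1x),\qquad \tau_2f(x)=A(x^r)^{-1}f(\zeta_2x)
$$
on $\cR^n$. We have $\tau_2^rP=PJ^{-1}$. It follows that $P^{-1}\tau_iP$ is a morphism from $J(\zeta_ix)$ to $J(x)$, and so it is meromorphic by Lemma \ref{lem:morph}. Thus the space $P\bK^n$ is stable under $\tau_1$ and $\tau_2$. By Galois descent it has a $\tau_1$-invariant basis $P_0(x^r)$, with $P_0\in Gl_n(\cR)$. Stability under $\tau_2$ says that $P_0(qx)^{-1}A(x)P_0(x)\in Gl_n(\bK)$. The pull-back of this system is equivalent to $J$ over $\bK$, so the system is quasi-unipotent. \qed

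\section{Rationality}

\subsection{Singular orbits}

Let $A\in Gl_n(\cM)$ and $u\in\C$, and let $\cO_u$ be the ring of holomorphic germs at $u$. The matrix $A$ is holomorphic and invertible at all but finitely many of the points $q^m\e(u)$. So the lattice $C_\la^{-1}\cO_u^n$ does not depend on $\la$ when $\pm m(\la)$ is large. We denote it by $\La_u^\pm$.

The matrix $C_\la$ carries $\La^\pm_u$ onto $\La^\pm_{u+\la}$. If $\Phi$ is an invertible solution of \eqref{RM}, then
\begin{equation}\label{eq:lattices}
\Phi\ \text{ carries }\ \La_u^\pm\ \text{ onto }\ \La^\pm_{\eps u}.
\end{equation}
To see this, apply \eqref{RM} with $\la$ bounded and $\pm m(\la)$ large. Then $\pm m(\eps\la)$ is large too, and $\Phi$ is holomorphic and invertible at $u+\la$.

Let $\delta_u$ be the least integer $\delta\geq0$ such that $(z-u)^\delta\La_u^+\subset\La_u^-$ and $(z-u)^\delta\La_u^-\subset\La_u^+$. It depends only on the class of $u$ in $\C/L$ and on the equivalence class of $A$. The orbit $u+L$ is \emph{singular} if $\delta_u>0$.

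\begin{lemma}\label{lem:sing}
If $A$ has real multiplication, then its singular orbits are finite in number, lie in $\Q(\omega)/L$, and are permuted by $\eps$.
\end{lemma}

\begin{proof}
A singular orbit contains a pole of $A^{\pm1}$. So only finitely many singular orbits meet a given horizontal strip. By \eqref{eq:lattices} we have $\delta_{\eps u}=\delta_u$. Hence, if $u+L$ is singular, the orbits $\eps^{-k}u+L$ with $k\geq0$ are finite in number. This gives $(\eps^k-1)u\in L$ for some $k\geq1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}\label{subsec:B}

Choose a point $u_i$ in each singular orbit. Define a lattice $\cE_u$ at each point $u\in\C/\Z$ as follows:
\begin{itemize}
\item outside the singular orbits, $\cE_u=\La_u^+=\La_u^-$;
\item at $u=u_i+m\omega$, we take $\cE_u=\La_u^+$ if $m\geq1$, and $\cE_u=\La^-_u$ if $m\leq0$.
\end{itemize}
On a compact annulus we have $\cE_u=\cO_u^n$ at all but finitely many points. So these lattices define a vector bundle $\cE$ on $\C^\ast$. In a frame of $\cE$, the matrices $A^{\pm1}$ have poles bounded by the divisor $\sum\delta_{u_i}[\e(u_i)]$, which lies on the unit circle. By \eqref{eq:lattices}, $\Phi$ is holomorphic and invertible outside the real axis.

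Theorem \ref{thm:local} applies at $0$ and at $\infty$. The frames it provides extend $\cE$ to $\PP^1$, and $A$ is meromorphic on the extension. In an algebraic frame of $\cE$ over $\C$, the matrix $A$ is rational and has the required properties.

For uniqueness, let $F$ be a morphism over $\cM$ between two rational systems that are quasi-unipotent at $0$ and $\infty$. Near $0$, the set of poles of $F$ is discrete and stable under $q$, hence empty. For a suitable $r$, the matrix $F(x^r)$ is a morphism between normal forms, up to equivalences over $\bK$. So $F$ is meromorphic at $0$ by Lemma \ref{lem:morph}. The same holds at $\infty$, and $F$ is rational. \qed

\begin{defn}\label{defn:cond}
The \emph{conductor} of a system with real multiplication is
$$
\sum_{u\in\C/L}\delta_u+\sum_{i=1}^n|\mu_i^0|+\sum_{i=1}^n|\mu_i^\infty| ,
$$
where $\mu_i^0$ and $\mu_i^\infty$ are the slopes of $\cE$ at $0$ and at $\infty$.
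\end{defn}

If $A$ is rational, each term is bounded in terms of the orders of the poles of $A^{\pm1}$ on $\PP^1$.

We shall also need a uniform bound on the poles of $\Phi$.

\begin{lemma}\label{lem:poles}
Let $D$ be an effective divisor on the unit circle. There is a locally finite divisor $D_\eps$ on the real axis with the following property. If the poles of $A^{\pm1}$ in $\C^\ast$ are bounded by $D$, then the poles of every invertible solution of \eqref{RM} are bounded by $D_\eps$.
\end{lemma}

\begin{proof}
The poles of $A_m^{\pm1}$ have order at most $\deg D$, for every $m$. By \eqref{eq:lattices}, the poles of $\Phi$ have order at most $2\deg D$.

Let $Q^+$ (resp. $Q^-$) be the set of $u$ such that $\e(u+m\omega)$ lies in the support of $D$ for some $m\geq0$ (resp. $m<0$). Outside $Q^\pm$ we have $\La_u^\pm=\cO_u^n$. So the poles of $\Phi$ lie in
$$
(Q^+\cup\eps^{-1}Q^+)\cap(Q^-\cup\eps^{-1}Q^-).
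$$
This set is contained in finitely many cosets $u_0+L$. Let $u_0+\la$ stay bounded. By \eqref{eq:m}, membership in the first union bounds $m(\la)$ from above, and membership in the second bounds it from below. So the set is locally finite.
\end{proof}

\section{Finiteness}\label{sec:finite}

\subsection{Main result}

Fix an effective divisor $D$ on the unit circle, and two lists $\mu^0,\mu^\infty$ of $n$ even integers. We consider pairs $(\cE,A)$, where $\cE$ is a vector bundle of rank $n$ on $\PP^1$ and $A$ is a rational isomorphism $\cE_x\to\cE_{qx}$. We call such a pair \emph{special} if:
\begin{enumerate}
\item[(a)] the poles of $A^{\pm1}$ in $\C^\ast$ are bounded by $D$;
\item[(b)] in suitable holomorphic frames of $\cE$ at $0$ and at $\infty$, the matrix of $A$ is a normal form, with slopes $\mu^0$ and $\mu^\infty$ respectively;
\item[(c)] $A$ has real multiplication by $\eps$.
\end{enumerate}
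For a special pair, the poles of $A^{\pm1}$ on $\PP^1$ are bounded by a fixed divisor $\tilde D=D+c[0]+c[\infty]$. By Proposition \ref{prop:slopes}, its Lyapunov exponents on $|x|=\rho$ are
\begin{equation}\label{eq:LE}
\mu_i^0\log\rho\quad\text{for all }\rho<1,\qquad\qquad \mu_i^\infty\log\rho\quad\text{for all }\rho>1 .
\end{equation}

\begin{thm}\label{thm:special}
The composition factors over $\cM$ of all special pairs form a finite set of equivalence classes.
\end{thm}

\subsection{A compact family}

\begin{lemma}\label{lem:bounded}
The bundles $\cE$ that occur in special pairs are finite in number, up to isomorphism.
\end{lemma}

\begin{proof}
We first bound the degree $k$ of a line subbundle of $\cE$ which is stable under $A$. Let $f$ generate it over $\C$, and write $A(x)f(x)=a(x)f(qx)$. In the frame (b) at $0$, some block $f_\mu$ of $f$ does not vanish at $0$, and $x^\mu U_\mu f_\mu(x)=a(x)f_\mu(qx)$. Since $U_\mu$ is unipotent, $a=x^\mu(1+O(x))$. The same argument for the generator $x^kf$ at $\infty$ gives $q^{-k}a=x^\nu(1+O(1/x))$. Write
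$$
a=x^\mu\textstyle\prod_p(1-x/p)^{n_p},
$$
where $p$ runs over the support of $D$ and the $n_p$ are bounded. Then $q^k=\prod(-p)^{-n_p}$. As $q$ is not a root of unity, $k$ lies in a finite set.

Applying this to the exterior powers of $\cE$, we see that the degrees of all stable subbundles are bounded. Write $\cE=\bigoplus\cO(k_i)$ with $k_1\geq\dots\geq k_n$. If $j=n$, or if $k_j-k_{j+1}>\deg\tilde D$, then $\bigoplus_{i\leq j}\cO(k_i)$ is stable, so $k_1+\dots+k_j$ is bounded. The other gaps are at most $\deg\tilde D$. Hence all the $k_i$ are bounded.
\end{proof}

So, in the standard frame of $\cE$ over $\C$, the matrix $A$ has bounded degree. Fix $x_0$ with $0<|x_0|<1$. By interpolation there is a polynomial row vector $w(x)$, of degree less than $n$, such that the rows
$$
w(q^ix)A_i(x),\qquad 0\leq i<n,
$$
are independent at $x_0$. These rows embed $\cE$ as a subsheaf of bounded colength of $\cO(D')^n$, where $D'$ is a fixed divisor supported in $\{0,\infty\}\cup\{|x|=1\}$. By Cramer's rule, the embedding transforms $A$ into the companion matrix of an equation
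\begin{equation}\label{eq:scalar}
a_n(x)f(q^nx)+\dots+a_0(x)f(x)=0,
\end{equation}
whose coefficients are polynomials of bounded degree, with $a_0a_n\neq0$.

Let $\cP$ be the product of the projective space of the equations \eqref{eq:scalar} of this degree with the Quot scheme of the subsheaves of $\cO(D')^n$ of these colengths. It is a projective manifold, not necessarily connected. Let $\cP^\circ$ be the open set where $a_0a_n\neq0$. The universal subsheaf is a vector bundle $\cE$ on $\cP\times\PP^1$, and each $b\in\cP^\circ$ defines a pair $(\cE_b,A_b)$. Let $\Sigma\subset\cP^\circ$ be the set of $b$ for which this pair is special. We have just seen that every special pair is isomorphic to one of these.

\begin{prop}\label{prop:compact}
The closure $\overline\Sigma$ of $\Sigma$ in $\cP$ is contained in $\cP^\circ$.
\end{prop}

\begin{proof}
Suppose that points of $\Sigma$ converge to an equation with coefficients $a_i^\ast$, and that $a_n^\ast=0$. Let $k<n$ be the largest index with $a_k^\ast\neq0$. Choose $\rho<1$ such that $a^\ast_k$ has no zero on $|x|=\rho$. Choose $R>\max_i\rho^{\mu_i^0}$ so large that $|a_k^\ast|R^k>\sum_{i<k}|a^\ast_i|R^i$ on this circle. A point of $\Sigma$ close enough to the limit then satisfies
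\begin{equation}\label{eq:dominant}
|a_k(x)|R^k>\textstyle\sum_{i\neq k}|a_i(x)|R^i\qquad\text{for }|x|=\rho .
\end{equation}

Take $x_1$ on the circle such that $a_n$ does not vanish on its orbit and the embedding of $\cE_b$ is an isomorphism there. Consider the recurrence
$$
\textstyle\sum_ia_i(q^mx_1)f_{m+i}=0,\qquad m\geq0 .
$$
By \eqref{eq:LE}, all its solutions are $o(R^m)$. Since $k<n$, there is a nonzero solution with $f_0=\dots=f_{k-1}=0$. The maximum of $|f_m|R^{-m}$ is attained at some $m_0\geq k$, and the recurrence at $m=m_0-k$ contradicts \eqref{eq:dominant}.

The case $a_0^\ast=0$ is excluded in the same way, with $m\to-\infty$.
\end{proof}

\subsection{Analyticity}

\begin{prop}\label{prop:analytic}
The set $\overline\Sigma$ is a closed analytic subset of $\cP$.
\end{prop}

\begin{proof}
We work in a small ball centred at a point $b_0\in\overline\Sigma$, and we shrink it when necessary. Fix frames of $\cE$ over the products of this ball with $\C$ and with $\PP^1\smallsetminus\{0\}$. By Proposition \ref{prop:compact}, the matrices $A_b(x)^{\pm1}$ are meromorphic in $(b,x)$, with denominators that do not vanish identically for $b=b_0$. We treat the conditions (a), (b) and (c) in turn.

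\begin{description}
\item[{\it Step 1. The poles.}]
A meromorphic function $f$ on a closed disc, with no pole on the boundary, is holomorphic if and only if $\oint x^jf\,dx=0$ for all $j\geq0$. Cover $\PP^1$ by two discs whose boundaries avoid the zeros of the denominators at $b_0$. We see that the points $b$ for which the poles of $A_b^{\pm1}$ are bounded by $\tilde D$ form an analytic set $Z_1$. It contains $\Sigma$ near $b_0$. By Cauchy's formula, $A^{\pm1}$ is holomorphic in $(b,x)$ for $b\in Z_1$ and $x$ outside $\tilde D$.

\item[{\it Step 2. The local forms.}]
By Theorem \ref{thm:AJS}(1), the formula \eqref{eq:LE} also holds at $b_0$. Choose $\rho<1$ such that the denominators at $b_0$ do not vanish on $|x|=\rho$. By Theorem \ref{thm:AJS}(2), $A_{b_0}$ is dominated on this circle at every gap of $\mu^0$. The splitting persists. It gives invariant projectors $\pi_\mu(b,x)$, holomorphic for $b$ near $b_0$ and $x$ near the circle.

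Let $Z\subset Z_1$ be defined by the following conditions for all $\mu$, together with their analogues at $\infty$:
\begin{itemize}
\item $\pi_\mu(b,\cdot)$ and $x^{-\mu}A_b\pi_\mu(b,\cdot)$ extend holomorphically to $|x|\leq\rho$;
\item the value of $x^{-\mu}A_b\pi_\mu-\pi_\mu$ at $x=0$ is nilpotent.
\end{itemize}
These are holomorphic equations on Laurent coefficients, so $Z$ is analytic.

Suppose that $b\in\Sigma$. Then the $\pi_\mu$ are the projectors onto the bundles $V^\mu$ of Proposition \ref{prop:slopes}. Near $x=0$ these bundles are the blocks of the normal form. Hence $b\in Z$. In particular $b_0\in Z$.

Conversely, over $Z$ and near $x=0$, take a holomorphic frame adapted to the $\pi_\mu$. In it $A=\bigoplus x^\mu B_\mu(b,x)$, with $B_\mu(b,0)$ unipotent. Lemma \ref{lem:conv} gives frames $P_+(b,x)$ at $0$ and $P_-(b,x)$ at $\infty$, holomorphic in $b\in Z$, in which $A_b$ has normal forms $J_\pm(b,x)$. So all the points of $Z$ satisfy (a) and (b). We shrink $Z$ so that it is Stein and contractible.

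\item[{\it Step 3. Real multiplication.}]
Let $\cF$ be the finite-dimensional space of $n\times n$ matrices whose entries are linear combinations of the functions $z^j\phi^{\mu/2}$, with $0\leq j<2n$ and $\mu$ in $\mu^0$ or $\mu^\infty$. Let $b\in Z$ and let $\Phi$ be an invertible solution of \eqref{RM} for $A_b$. By Lemmas \ref{lem:poles} and \ref{lem:WD}, its poles are bounded by $D_\eps$, and for $\pm y$ large it coincides with
$$
\Phi_\pm(z)=P_\pm(b,\e(\eps z))\,F_\pm(z)\,P_\pm(b,\e(z))^{-1}
$$
for some $F_\pm\in\cF$.

Choose $\xi\in\R$ such that the lines $\Re z=\xi$ and $\Re z=\xi+1$ avoid $D_\eps$ and the possible poles of $C_\eps(\eps z)^{\pm1}$. The latter lie in a discrete set which does not depend on $b$. Consider matrices on the strip $\xi\leq\Re z\leq\xi+1$ with poles bounded by $D_\eps$, and glue the two sides of the strip by the case $\la=1$ of \eqref{RM}:
$$
\Phi(z+1)=C_\eps(\eps z)\Phi(z).
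$$
This defines a holomorphic vector bundle $\cW$ on $Z\times\C^\ast$. It is trivial by the Oka principle \cite{Grauert}, and we fix a trivialization.

Let $\tilde Z\subset Z\times\PP(\cF\oplus\cF)$ be the set of $(b,[F_+:F_-])$ such that:
\begin{itemize}
\item $F_\pm$ satisfies \eqref{RM} for $J_\pm(b,\cdot)$, so that $\Phi_+$ and $\Phi_-$ are sections of $\cW_b$ on punctured neighbourhoods of $0$ and of $\infty$;
\item these two sections have the same Laurent coefficients.
\end{itemize}
These equations are holomorphic in $b$ and linear in $(F_+,F_-)$, so $\tilde Z$ is analytic. The second condition says that $\Phi_\pm$ are the restrictions of one section of $\cW_b$ over $\C^\ast$. Such a section continues to a meromorphic matrix on $\C$, which satisfies \eqref{RM} by the identity theorem.

Therefore, near $b_0$, the set $\Sigma$ is the projection of $\tilde Z\smallsetminus\{\det F_+\equiv0\}$. The closure of the latter set is a union of irreducible components of $\tilde Z$. The projection to $Z$ is proper, so Remmert's theorem \cite{GR} shows that $\overline\Sigma$ is analytic near $b_0$.\qedhere
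\end{description}
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:C}}

\begin{proof}[Proof of Theorem \ref{thm:special}]
By Proposition \ref{prop:analytic}, $B=\overline\Sigma$ is a compact reduced complex space. Over $B\times\C^\ast$ we have the bundle $\cE$ and the map $A$. The poles of $A^{\pm1}$ are bounded by $B\times D$.

Fix $x_0$ with $0<|x_0|<1$. Let $W$ be the restriction of $\cE$ to $B\times\{x_0\}$, pulled back to $B\times\C^\ast$. Let $p:B\times\C^\ast\to\C^\ast$ be the projection, and set
$$
N=p_\ast\mathcal Hom(W,\cE).
$$
By Grauert's theorem \cite{GR}, the sheaf $N$ is coherent. Outside a discrete subset of $\C^\ast$, its fibre at $x$ is $\mathrm{Hom}_B(W,\cE|_{B\times\{x\}})$. Composition with $A$ makes the space of meromorphic sections of $N$ a $q$-difference module of finite rank over $\cM$. For each $b\in B$, evaluation is a morphism of $q$-difference modules
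$$
N\otimes_\C W_b\longrightarrow\cE_b .
$$

The orbit of $x_0$ is an infinite subset of a circle. So it contains a point $q^mx_0$ outside the discrete subset above. The fibre of $N$ at this point contains the isomorphism $A_m(x_0):W\to\cE|_{B\times\{q^mx_0\}}$. Hence the evaluation is surjective at this point, and so it is surjective over $\cM$, for every $b$.

Every $\cE_b$ is thus a quotient of $N^{\oplus n}$. Its composition factors are among those of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $M$ be an irreducible system of rank $n$ and conductor at most $d$, with real multiplication by $\eps$. It has at most $d$ singular orbits. By Lemma \ref{lem:sing}, they are killed by $\eps^{d!}-1$, so they lie in a finite set which does not depend on $M$. We choose representatives $u_i$ of this set once and for all. By Proposition \ref{prop:slopes}, the slopes of $M$ also lie in a finite set.

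Take the bundle on $\C^\ast$ constructed in \S\ref{subsec:B}, and let $r$ be given by Theorem \ref{thm:local}. Extend the pull-back of this bundle to $\PP^1$ by the frames in which it has normal forms. This makes $M^{[r]}$ a special pair, for a fixed divisor $D$ and for one of finitely many choices of $(\mu^0,\mu^\infty)$. By Theorem \ref{thm:special}, $M^{[r]}$ contains a simple module $N$ from a finite list.

Let $\tilde M$ be the vector space obtained from $M$ by extending scalars to the meromorphic functions on $\C$, with its semilinear action of $L$. A subspace which is stable under $z\mapsto z+1$ has a periodic reduced echelon basis, and morphisms are periodic too. So $\tilde M$ is simple, and it determines $M$.

After the change of variable $z\mapsto rz$, the module $M^{[r]}$ gives the restriction of $\tilde M$ to $rL$. By Frobenius reciprocity, $\tilde M$ is a quotient of $\mathrm{Ind}_{rL}^L\tilde N$. This module has finite rank, so it has only finitely many simple quotients up to isomorphism.
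\end{proof}

\section{Comparison with the results in \cite{SV}, \cite{DV} and \cite{GRW}}\label{sec:comparison}

The objects of the category $\cB_q$ of \cite{SV} are the systems $A\in Gl_n(\cO(\C^\ast))$. A meromorphic morphism between two of them is holomorphic, since its set of poles is discrete and stable under $q$. For the same reason, a submodule over $\cM$ saturates to a subobject. Theorems \ref{thm:B} and \ref{thm:C} therefore give the following answer to \cite[Question 1]{SV} for the objects that are fixed by a unit.

\begin{cor}
Every object of $\cB_q$ with real multiplication by $\eps$ is defined by a matrix in $Gl_n(\C[x,x^{-1}])$ which is quasi-unipotent at $0$ and $\infty$. For given $\eps$, given rank and bounded slopes, only finitely many of these objects are simple.
\end{cor}

In \cite{DV} the matrix is meromorphic at $0$, and the diophantine condition on the exponents is an assumption. Theorem \ref{thm:A} shows that real multiplication implies both, after a holomorphic change of basis. Together with Lemma \ref{lem:WD}, it says that the pull-back of such a system is given near $0$ by a graded vector space with operators $\Psi$ and $N$ such that
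$$
\Psi N\Psi^{-1}=\eps^{-1}N .
$$
This is the Weil--Deligne relation, with $\eps$ in place of the cardinality of the residue field.

The $p$-adic model for Theorem \ref{thm:A} is the local monodromy theorem of Andr\'e, Kedlaya and Mebkhout, in the $q$-difference form of \cite{ADV}. The model for Theorem \ref{thm:C} is Deligne's finiteness theorem for $\ell$-adic sheaves \cite{EK}. Its proof uses the Langlands correspondence, whereas ours uses compactness.

Examples of higher rank are to be found among the modular $q$-holonomic modules of Garoufalidis and Wheeler \cite{GW}, which include the basic hypergeometric equations. When the cocycle of such a module specializes to an invertible matrix at a real quadratic fixed point, it is a solution of \eqref{RM}. Quasi-unipotence appears in \cite{GRW} as an expected property of the equations of quantum topology. As far as we know, Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are new.

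\begin{rmk}
Several ingredients of the proofs come from elsewhere.
\begin{itemize}
\item The extension of a bundle by its sections of moderate growth is due to Cornalba and Griffiths \cite{CG} and to Simpson \cite{Simpson}.
\item The passage from Proposition \ref{prop:exponents} to the fact that the exponents are torsion is Grothendieck's argument for quasi-unipotence.
\item The choice of the circle in Proposition \ref{prop:compact} follows Sorets and Spencer \cite{SS}.
\item Lattices like $\La^\pm$ are a standard way to describe the singularities of a difference equation; see for instance \cite{AB}.
\item The action of $\eps$ on systems is a periodic case of the monodromization of Buslaev and Fedotov \cite{BF}, and of the renormalization of cocycles \cite{AK}.
\end{itemize}
\end{rmk}

\begin{rmk}
For an irreducible system, $\Phi$ is unique up to a scalar. It acts on the fibres at the non-singular fixed points of $\eps$ in $\C/L$. In the case of the quantum dilogarithm, the resulting numbers give the invariants of Theorem \ref{thm:RW}. By Theorem \ref{thm:C}, for given rank and conductor there are only finitely many such collections of eigenvalues, up to that scalar. In the spirit of \cite{GRW}, one expects these eigenvalues to be algebraic once the scalar is normalized. We have not proved this.
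\end{rmk}

\end{document}
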